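\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{The Diversity--Multiplexing Tradeoff of Noncoherent Stationary MIMO Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study reliable communication over a Rayleigh fading channel with $M$ transmit antennas, $N$ receive antennas and a peak power constraint. The fading is stationary, its spectrum occupies a fraction $\lambda$ of the band, and its realization is unknown at both ends. Even with a single antenna, the codeword length $n$ must grow at least like $\log\snr$ if the rate is to grow like $r\log\snr$. We show that once $n$ grows faster than this, the least error probability is $\snr^{-n(E(r)+o(1))}$. We compute $E(r)$ at every rate and for all $M$ and $N$, provided that $\lambda$ is below an explicit threshold. For $M<N$ we find $E(r)=N\lambda(M-r)$, which is also the exponent when the receiver knows the fading. For $M=N$ the exponent is again linear. For $M>N$ it consists of two line segments joined by an arc of the curve $(\sqrt N-\sqrt r)^2$.
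\end{abstract}

\section{Introduction}

A wireless receiver has to learn the fading from the same signal that carries the data. \emph{Noncoherent} channel models account for this cost. At high SNR they are usually summarized by the pre-log, the limiting ratio of capacity to $\log\snr$. For single-antenna stationary Gaussian fading whose spectrum occupies a fraction $\lambda$ of the band, Lapidoth \cite{L05} showed that the pre-log is $1-\lambda$. The same value holds with several transmit antennas and one receive antenna \cite{KL05}. For $M\times N$ channels, Etkin and Tse \cite{ET06} obtained the lower bound $m(1-m\lambda)$ with $m=\min(M,N)$; see also \cite{AKG}. In correlated block fading, extra receive antennas are known to reduce the cost of learning the channel \cite{Mor13,Kol14}.

The pre-log says nothing about reliability. In block fading that question is addressed by the diversity--multiplexing tradeoff of Zheng and Tse \cite{ZT03,ZT02}, in which the codeword length is fixed and the SNR grows. Chen and Veeravalli \cite{CV07} observed that this tradeoff degenerates for noncoherent stationary fading. The fading covariance has full rank on every finite block, so codes of fixed length support only rates of order $\log\log\snr$. For a single antenna they proved that the length must be at least of order $\log\snr$. They left open how length, SNR and error probability are related, and how their results extend to several antennas.

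The closest earlier result concerns the coherent channel. For a fixed block on which the fading covariance has rank $q$, Coronel and B\"olcskei \cite{CB07} found the diversity order $(q\max(M,N)-r)(\min(M,N)-r)$ at integer multiplexing gains $r$. Setting $q=\lambda n$ suggests an exponent per symbol that is linear in $r$. That result does not apply here, since the receiver does not know the fading and the dimension of the problem grows with the SNR. To our knowledge, no exact tradeoff has been published for noncoherent stationary fading, even with a single antenna.

In this paper we determine the tradeoff for all $M$ and $N$ when the fading is underspread, and for codeword lengths that grow faster than $\log\snr$. The result is Theorem~\ref{th:main}. For $M<N$, the lack of channel knowledge costs neither rate nor diversity. For $M>N$, the transmitter should widen the Doppler spread seen by the receiver, by an amount that depends on the rate.

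The codes superimpose the data on a pilot pattern, an old idea \cite{HT99}. The widening is a matrix form of phase-sweeping transmit diversity \cite{HAN92}. The main new tool is a sharp bound on the volume of the set of received sequences that satisfy many bandlimited linear relations (Lemma~\ref{lem:volume}). We derive it from a theorem of Berndtsson \cite{B06} by replacing polynomials with their initial terms, a device familiar from the study of singularity exponents \cite{DK01}.

\begin{remark}
We do not treat lengths proportional to $\log\snr$, or spectra supported on more than one arc. For $\lambda$ above the thresholds of Theorem~\ref{th:main} we obtain at most bounds.
\end{remark}

\section{Notation and System Model}

\subsection{Notation}
We write $\dagger$ for the conjugate transpose, $\circ$ for the entrywise product and $\preceq$ for the positive semidefinite order. Logarithms are natural. For a function $\sigma$ on the unit circle, $\av\sigma$ is its mean and $\sigma(\zeta)$, $|\zeta|<1$, is its Poisson extension.

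Let $\cP_d^m$ be the space of rows of $m$ polynomials in $z$ of degree less than $d$. Let $\|G\|$ be the Euclidean norm of the coefficients of $G$. For an $m\times m$ positive semidefinite measure $U$ on the circle, put $\|G\|_U^2=\int G\,\mathrm dU\,G^\dagger$. Let $D_d(U)$ be the determinant of this form on $\cP_d^m$ in the monomial basis, with $D_0=1$. A \emph{weight} is a continuous positive definite matrix function, regarded as a density with respect to normalized arc length. For an orthonormal basis $\{G_i\}$ of $\cP_d^m$, put $B_d(\zeta)=\sum_iG_i(\zeta)^\dagger G_i(\zeta)$. Then $v^\dagger B_d(\zeta)v$ is the maximum of $|G(\zeta)v|^2$ over $\|G\|_U\le1$, so $B_d$ increases with $d$. The following facts are classical; Appendix~\ref{app:basic} gives short proofs.

\begin{lemma}\label{lem:basic}
Suppose that the forms involved are positive definite.
\begin{enumerate}
\item[(i)] $\det B_{d+1}(\zeta)=D_d(|z-\zeta|^2U)/D_{d+1}(U)$.
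\item[(ii)] $\log D_d(U)$ is concave in $d$.
\item[(iii)] If $U$ is a weight, $\sigma=\log\det U$ and $|\zeta|<1$, then $\log\det B_d(\zeta)\le-\sigma(\zeta)-m\log(1-|\zeta|^2)$. In particular, $\log D_{d+1}(U)-\log D_d(U)\ge\av\sigma$.
\end{enumerate}
\end{lemma}

For a block length $T$, let $z_t=e^{2\pi\mathrm it/T}$. For column vectors $x_1,\dots,x_T\in\C^m$ define
\begin{equation}
F_d(x)=\log D_d\Big(I+\sum_{t=1}^Tx_tx_t^\dagger\delta_{z_t}\Big)=\log\det(I_T+A_d\circ k_x),
\end{equation}
where $A_d(t,s)=\sum_{j<d}(z_t\bar z_s)^j$ and $k_x(t,s)=x_t^\top\bar x_s$.

\subsection{System Model}
The channel is
\begin{equation}
y_t=H_tx_t+w_t,\qquad \|x_t\|^2\le\snr,
\end{equation}
with $x_t\in\C^M$ and $y_t\in\C^N$. The noise $w_t$ is i.i.d. $\mathcal{CN}(0,I_N)$. The $MN$ entries of $H_t$ are independent copies of a stationary circularly symmetric Gaussian process of unit variance. Its spectral density $s(e^{\mathrm i\omega})$ is positive almost everywhere on an arc of length $2\pi\lambda$ and zero elsewhere. Fading, noise and message are independent, and there is no feedback.

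We abbreviate $P=\snr$ and $L=\log P$. Let $K$ be the covariance matrix of $n$ consecutive samples of one fading entry. Given a codeword $x$, the outputs of the receive antennas are independent, each with covariance $\Sigma_x=I+K\circ k_x$.

Let $P_e(n,\snr,r)$ be the least average error probability of codes of length $n$ with at least $\snr^{nr}$ codewords. We let $\snr\to\infty$ with $n=n(\snr)$, and assume that
\begin{equation}\label{eq:length}
n/L\to\infty,\qquad\text{and either $s$ is bounded or $\log n=o(L)$.}
\end{equation}
In both cases $\|K\|=P^{o(1)}$. Let $\underline E(r)$ and $\overline E(r)$ be the lower and upper limits of $-\log P_e(n,\snr,r)/(nL)$. When they agree we write $E(r)$.

Section~\ref{sec:main} bounds these exponents, combines the bounds and discusses special cases. Section~\ref{sec:concl} concludes the paper. The lemmas are proved in the appendices.

\section{Error Exponent at High SNR}\label{sec:main}

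\subsection{Reduction to Independent Blocks}
Fix a small $\ep>0$, which tends to zero at the end of each argument. Choose a multiple $T$ of $2MN$ with $T/L\to\infty$, $T/n\to0$ and $T\le L^2$, and put
\[
a=\lceil(\lambda+\ep)T\rceil,\qquad b=T/M,\qquad c=T/N+1 .
\]
Rounding $n$ to a multiple of $T$ does not affect the exponents. The letter $C$ denotes constants that do not depend on $P$. The symbol $O(\ep)$ denotes a quantity bounded by a fixed multiple of $\ep$ for all large $P$. Note that $T^{O(T)}=P^{o(T)}$.

\begin{lemma}\label{lem:block}
After a frequency shift, there are $\kappa=P^{o(1)}$ and a projection $\Pi$ onto at most $\ep T$ \emph{edge times} of a block such that, for every codeword $x$,
\begin{gather*}
K\preceq\kappa\bigoplus(A_a+\Pi+P^{-1}I),\qquad
\Sigma_x\preceq\Sigma_x':=\kappa\bigoplus(I+A_a\circ k_x+P\Pi),\\
\log\det\Sigma_x'-\log\det\Sigma_x=O(\ep)nL .
\end{gather*}
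The direct sums run over the $n/T$ blocks.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:block}.\end{IEEEproof}

Apart from the factor $\kappa$, $\Sigma_x'$ is the output covariance of a memoryless \emph{block channel}
\begin{equation}\label{eq:block}
y_t=H(z_t)x_t+w_t+e_t,\qquad t=1,\dots,T .
\end{equation}
Here the entries of $H(z)$ are polynomials of degree less than $a$ with i.i.d. $\mathcal{CN}(0,1)$ coefficients, and $e_t$ is Gaussian noise of variance $P$ that is present only at the edge times.

\begin{lemma}\label{lem:volume}
If $m$ is a fixed integer dividing $T$, then
\[
\int_{(\C^m)^T}\exp\{-mF_{T/m+1}(y)-P^{-2}\|y\|^2\}\,\mathrm dy\le T^{O(T)} .
\]
Consequently, any random $y\in(\C^m)^T$ with $\E\|y\|^2\le P^2$ has differential entropy $h(y)\le m\E F_{T/m+1}(y)+O(T\log T)$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:volume}.\end{IEEEproof}

\subsection{Lower Bound and Upper Bound}
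We first describe the input for one block. Let $\xi^0_t$ be the $m$th unit vector of $\C^M$ when $t\equiv m\pmod M$. Let $\xi$ be uniform on
\[
\mathcal X=\{\xi:\|\xi_t-\xi_t^0\|\le T^{-C_0}\text{ for all }t\},
\]
where $C_0$ is a large constant, and transmit $x=\sqrt P\,\xi/2$. Let $\mathcal S_\xi$ be the set of sequences $y_t=H(z_t)x_t+w_t$ in which $H$ has degree less than $a$, $\|H\|\le T^2$ and $\|w\|\le T^2$. The probability that a random input can explain $y$ is $v(y)=\Pr\{y\in\mathcal S_\xi\}$.

\begin{lemma}\label{lem:list}
Let $Ma<T/2$ and $\rho=\max\{Na/T,\,Ma/(T-Ma)\}$. Then $v(y)^{1+\rho}\le T^{O(T)}e^{-NF_c(y)}$ for all $y$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:list}.\end{IEEEproof}

\begin{proposition}\label{pro:lower}
Let $M\lambda<1/2$. Then
\begin{equation}\label{eq:lower1}
\underline E(r)\ge MN\lambda-r\max\Big\{N\lambda,\frac{M\lambda}{1-M\lambda}\Big\}.
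\end{equation}
If $M\ge N$, then also
\begin{equation}\label{eq:lower2}
\underline E(r)\ge f\Big(N-\frac r{1-f}\Big)\qquad\text{for all }f\in[N\lambda,M\lambda].
\end{equation}
\end{proposition}

\begin{IEEEproof}
If $\Sigma\preceq\Sigma'$, the density of $\mathcal{CN}(0,\Sigma)$ is at most $\det\Sigma'/\det\Sigma$ times that of $\mathcal{CN}(0,\Sigma')$. By Lemma~\ref{lem:block}, the error probability of a code on the true channel is therefore at most $P^{O(\ep)n}$ times its error probability on (\ref{eq:block}), when the decoder is applied to $y/\sqrt\kappa$. It suffices to code for (\ref{eq:block}). Let $p(y|x)$ be its transition density and let $\rho$ be as in Lemma~\ref{lem:list}.

\emph{The case $N\lambda<1$.} For small $\ep$ we have $\rho<1$. Gallager's random coding bound \cite{G68} gives a code with error probability at most $P^{nr\rho}Z^{n/T}$, where
\[
Z=\int\big[\E\,p(y|x)^{1/(1+\rho)}\big]^{1+\rho}\mathrm dy .
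\]
The map $G\mapsto(G(z_t)\xi_t)_t$ on $\cP_b^M$ has singular values at least $\sqrt b/2$ (Appendix~\ref{app:list}), and $a\le b$. Hence $F_a(x)\ge MaL$ and $p(y|x)\le P^{-MNa}$.

Let $\mathcal N$ be a $1$-net of the ball of radius $T^2\sqrt P$ in the edge coordinates, with $|\mathcal N|\le P^{O(\ep)T}$. Given $\xi$, the output lies in $\mathcal N+\mathcal S_\xi$ except with probability $e^{-T^2}$. Splitting $p(y|x)$ according to this event and using Minkowski's inequality,
\[
Z^{1/(1+\rho)}\le P^{-MNa/(1+\rho)}|\mathcal N|\Big(\int v(y)^{1+\rho}\mathrm dy\Big)^{1/(1+\rho)}+e^{-T^2/(1+\rho)} .
\]
The function $v$ vanishes for $\|y\|>P$, so the integral is at most $T^{O(T)}$ by Lemmas~\ref{lem:list} and~\ref{lem:volume}. Thus $Z\le P^{-MNa+O(\ep)T}$, which gives (\ref{eq:lower1}).

\emph{The case $N\lambda\ge1$.} Now $\rho=Na/T\ge1$. The expurgated bound \cite{G68} gives error probability at most $(4P^{nr})^\rho(\E\beta^{1/\rho})^{\rho n/T}$. Here $\beta$ is the Bhattacharyya coefficient of two independent inputs $x,x'$. If $\Sigma_1,\Sigma_2$ are their output covariances at one antenna, then
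\[
\beta=\frac{(\det\Sigma_1\det\Sigma_2)^{N/2}}{\det((\Sigma_1+\Sigma_2)/2)^N}\le P^{MNa+O(\ep)T}e^{-NF_a(x,x')},
\]
where $(x,x')$ is regarded as a sequence in $\C^{2M}$. Put $c'=T/(2M)+1\ge a$. By Lemma~\ref{lem:basic}(ii), $F_a\ge(a/c')F_{c'}$. Hence
\[
\beta^{1/\rho}\le P^{MT+O(\ep)T}e^{-2MF_{c'}(x,x')}.
\]
The density of $(x,x')$ is at most $T^{O(T)}P^{-2MT}$. Lemma~\ref{lem:volume} with $m=2M$ gives $\E\beta^{1/\rho}\le P^{-MT+O(\ep)T}$, and (\ref{eq:lower1}) follows.

\emph{Proof of (\ref{eq:lower2}).} For $f=N\lambda$, use $N$ antennas and apply (\ref{eq:lower1}). For $f>N\lambda$ we turn the $M$ antennas into $N$ virtual antennas with a wider spectrum. Define an $M\times N$ matrix by $J_{ij}(u)=\alpha_{i-j}u^{i-j}$ for $0\le i-j\le M-N$, with all other entries zero and indices starting at $0$.

For generic $\alpha$, the map $G\mapsto GJ$ is a bijection from $\cP_N^M$ to $\cP_M^N$. Indeed, it preserves the sum of the degree and the component index. On each level set of this sum it is a square Toeplitz matrix whose diagonal entry is one of $\alpha_0,\dots,\alpha_{M-N}$, so its determinant is a nonzero polynomial in $\alpha$. Multiplying by powers of $u$, we see that it maps $\cP_d^M$ onto $\cP_{d+M-N}^N$ for every $d\ge N$.

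Scale $J$ to have norm at most $1$ on the circle. Fix $0<\gamma\le\lambda/N$, put $g=\lfloor\gamma T\rfloor$, and transmit $x_t=J(z_t^g)\tilde x_t$ with $\tilde x_t\in\C^N$. Sort the exponents of $z$ by their residues modulo $g$. The map $H(z)\mapsto H(z)J(z^g)$ is then a direct sum of copies of the above surjections, with $d=\lfloor a/g\rfloor$ or $\lceil a/g\rceil$. So $HJ$ is an $N\times N$ Gaussian polynomial matrix of degree less than $a'=a+(M-N)g$, and the covariance of its coefficients lies between two positive constant multiples of the identity. At a further cost $C^n$ in error probability, we may take these coefficients to be i.i.d. The first case, applied to the $N\times N$ block channel with $a'$ in place of $a$, gives (\ref{eq:lower2}) with $f=N\lambda+N(M-N)\gamma$.
\end{IEEEproof}

At the highest rates, the upper bound uses one more inequality.

\begin{lemma}\label{lem:key}
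Let $M\ge N$, and suppose that $N=1$ or $10MN^3a\le T$. If $x_t\in\C^M$ and $\|x_t\|^2\le P$ for all $t$, then
\[
F_{a+c}(x)\le F_a(x)+(T-Na)L+O(T\log T).
\]
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:key}.\end{IEEEproof}

\begin{proposition}\label{pro:upper}
Let $M\lambda<1/2$, $\chi=N(1-N\lambda)$ and $\Gamma(r)=\max_{0\le f\le M\lambda}f(N-r/(1-f))$.
\begin{enumerate}
\item[(i)] For $0<r<M$, $\overline E(r)\le N\lambda(M-r)$, even if the receiver knows the fading.
\item[(ii)] $\overline E(r)\le\Gamma(r)$.
\item[(iii)] Let $M\ge N$, and suppose that $N=1$ or $10MN^3\lambda<1$. If $0<\tau<1$, $r'>0$ and $(1-\tau)\chi+\tau r'<r$, then $\overline E(r)\le\tau\Gamma(r')$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
We follow the change-of-measure pattern of the sphere-packing bound. The splitting of time in (iii) comes from the straight-line bound of \cite{SGB67}.

(i) Fix $1-r/M<\alpha<1$ and tilt the law of the fading by $\exp(-P^\alpha\sum_t\|H_t\|^2)$. By Lemma~\ref{lem:block}, the likelihood ratio of the new law to the old one is at most
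\[
\det(I+P^\alpha K)^{MN}\le P^{n(MN\lambda\alpha+O(\ep))}.
\]
Under the new law $\E\|H_t\|^2\le MNP^{-\alpha}$, so $I(x;y|H)\le nM(1-\alpha)L+O(n)$. By Fano's inequality, the error probability under the new law is bounded away from zero. Hence $\overline E(r)\le MN\lambda\alpha$. Let $\alpha$ decrease to $1-r/M$.

(ii), (iii) We prove the bound in (iii), allowing also $\tau=1$ and $r'<r$. That case will not use Lemma~\ref{lem:key}, and it gives (ii) by continuity. Let $\mathcal B$ be the last $\tau n$ times and $\mathcal A$ the others, both rounded to whole blocks.

For a codeword $x$, write the eigenvalues of the principal submatrix $\Sigma_{x,\mathcal B}$ as $P^{\ell_i}$. By Lemma~\ref{lem:block}, $0\le\ell_i\le1+o(1)$, and at most $(M\lambda+O(\ep))\tau n$ of the $\ell_i$ exceed $\ep$. Put
\[
\psi(\ell)=\frac N{\tau n}\sum_i(\ell-\ell_i)^+ .
\]
Let $\ell$ be the largest multiple of $\ep$ in $[\ep,1]$ with $\psi(\ell)\le r'$. At least a fraction $\ep$ of the codewords share one value of $\ell$. It suffices to bound the error probability of this subcode.

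Tilt the output law of each codeword by $\exp(-P^{-\ell}\|y_{\mathcal B}\|^2)$. The new law is Gaussian, with covariance $\Sigma_x''\preceq\Sigma_x$ at each antenna, and $\Sigma''_{x,\mathcal B}\preceq P^\ell I$. The likelihood ratio is at most $e^{\Delta_x}$, where
\[
\Delta_x=N\log\frac{\det\Sigma_x}{\det\Sigma_x''}=N\log\det(I+P^{-\ell}\Sigma_{x,\mathcal B})=NL\sum_i(\ell_i-\ell)^++O(n).
\]
We claim that
\begin{equation}\label{eq:cost}
\Delta_x\le\tau nL\,(\Gamma(r')+O(\ep)).
\end{equation}
This is clear if $\ell>1-\ep$. Otherwise, let $f\le M\lambda+O(\ep)$ be the fraction of the $\ell_i$ that exceed $\ell$. Then $r'-N\ep<\psi(\ell)\le N(1-f)\ell$, while $\Delta_x\le\tau nL(Nf(1-\ell)+o(1))$. Eliminating $\ell$ gives (\ref{eq:cost}).

We next bound the mutual information under the new law. By Lemma~\ref{lem:block},
\[
\log\det\Sigma_x\ge\sum_{\text{blocks of }\mathcal A}F_a(x)+\log\det\Sigma_{x,\mathcal B}-O(\ep)nL .
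\]
Also $h(y_{\mathcal B})\le N\tau n\ell L+O(n)$. For a block of $\mathcal A$, Lemma~\ref{lem:volume} gives $h(y)\le N\E F_c(y)+O(T\log T)$. Jensen's inequality, $\Sigma_x''\preceq\Sigma_x'$ and $A_a\circ A_c\preceq aA_{a+c}$ give
\[
\E[F_c(y)\,|\,x]\le F_{a+c}(x)+O(\ep)TL .
\]
Since $h(y|x)=\E[N\log\det\Sigma_x-\Delta_x]+O(n)$, these bounds and Lemma~\ref{lem:key} yield
\begin{align*}
I(x;y)&\le N\sum_{\text{blocks of }\mathcal A}\E[F_{a+c}(x)-F_a(x)]+\tau nL\,\E\psi(\ell)+O(\ep)nL\\
&\le nL\,[(1-\tau)\chi+\tau r'+O(\ep)] .
\end{align*}
For small $\ep$ the bracket is less than $r$. By Fano's inequality, the error probability under the new law is bounded away from zero, and (\ref{eq:cost}) completes the proof.
\end{IEEEproof}

\subsection{Asymptotic Analysis}

\begin{theorem}\label{th:main}
Let $M\lambda<1/2$, and let the codeword length satisfy (\ref{eq:length}).
\begin{enumerate}
\item[(a)] If $M\le N(1-M\lambda)$, then
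\begin{equation}
E(r)=N\lambda(M-r),\qquad0<r<M .
\end{equation}
The exponent is the same when the receiver knows the fading.
\item[(b)] If $M\ge N$, and either $N=1$ or $10MN^3\lambda<1$, then
\begin{equation}\label{eq:main}
E(r)=\begin{cases}
MN\lambda\Big(1-\dfrac r{N(1-M\lambda)}\Big),&0<r\le N(1-M\lambda)^2,\\[2mm]
(\sqrt N-\sqrt r)^2,&N(1-M\lambda)^2\le r\le N(1-N\lambda)^2,\\[1mm]
N^2\lambda\Big(1-\dfrac r{N(1-N\lambda)}\Big),&N(1-N\lambda)^2\le r<N(1-N\lambda).
\end{cases}
\end{equation}
The first two lines hold whenever $M\ge N$ and $M\lambda<1/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $M<N$, the hypotheses of (a) hold as soon as $MN\lambda<1$. So the theorem covers all $M$ and $N$ when $10MN^3\lambda<1$. The last constant has not been optimized.
\end{remark}

\begin{IEEEproof}
In case (a), the maximum in (\ref{eq:lower1}) is $N\lambda$, and Proposition~\ref{pro:upper}(i) gives the matching bound.

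In case (b), the concave function $f\mapsto f(N-r/(1-f))$ peaks at $f^*=1-\sqrt{r/N}$, where it equals $(\sqrt N-\sqrt r)^2$. Its maximum over $[N\lambda,M\lambda]$ is the right side of (\ref{eq:main}), so (\ref{eq:lower2}) gives the lower bound. Put $r_1=N(1-N\lambda)^2$. For $r\le r_1$ we have $f^*\ge N\lambda$, and Proposition~\ref{pro:upper}(ii) gives the matching bound. For $r_1<r<\chi$, apply Proposition~\ref{pro:upper}(iii) with $r'=r_1$, and let $\tau$ decrease to $(\chi-r)/(\chi-r_1)$. Since $\chi-r_1=N\lambda\chi$ and $\Gamma(r_1)=N^3\lambda^2$, the resulting bound is $N^2\lambda(1-r/\chi)$.
\end{IEEEproof}

The formulas have a simple reading. Suppose that the fading seen by each receive antenna has $f$ free parameters per symbol. Attenuating all of them by $\snr^{-\alpha}$ has probability about $\snr^{-nNf\alpha}$, and it reduces the rate by the factor $1-\alpha$. The lower bound shows that no other error event is more likely at the exponential scale. When $M\ge N$, each parameter also costs one received dimension. A larger $f$ then buys diversity at the price of rate, and the best $f$ depends on $r$.

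\subsection{Special Cases of Theorem~\ref{th:main}}

\begin{example}\textsl{One Receive Antenna}

For $M=N=1$ and $\lambda<1/2$, we get $E(r)=\lambda(1-r/(1-\lambda))$. The exponent vanishes at the pre-log $1-\lambda$ of \cite{L05}. Lengths of order at least $\log\snr$ are necessary for any $r>0$ \cite{CV07}, and the theorem shows that slightly longer codes already attain the whole tradeoff. Extra transmit antennas leave the zero at $1-\lambda$, in agreement with \cite{KL05}. They increase the exponent exactly when $r<(1-\lambda)^2$. The middle part of the curve is $(1-\sqrt r)^2$, which has the shape of the reliability function of a very noisy channel \cite{G68}.
\end{example}

\begin{example}\textsl{One Transmit Antenna}

For $M=1$, $N\ge2$ and $\lambda<1/2$, we get $E(r)=N\lambda(1-r)$. Two receive antennas thus remove the whole penalty for not knowing the fading, at every rate. This is consistent with the gain in pre-log found for block fading in \cite{Mor13}. It also shows that the pre-log formula announced in \cite{SS08} cannot hold in this case.
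\end{example}

\begin{example}\textsl{Comparison with Block Fading}

With independent blocks of length $1/\lambda$ and a coherent receiver, the exponent per symbol at integer $r$ is $\lambda(M-r)(N-r)$ \cite{ZT03}. For $M<N$ and $r=M-1$ this equals $(N-M+1)\lambda$. Under the conditions of (a), stationary fading gives $N\lambda$ without any channel knowledge. The latter value agrees with the large-rank limit of the coherent formula of \cite{CB07}.
\end{example}

\section{Conclusion}\label{sec:concl}

We determined the diversity--multiplexing tradeoff of underspread noncoherent stationary fading for all numbers of antennas. The error probability decays like $\snr^{-nE(r)}$ once the codeword length grows faster than $\log\snr$. The exponent depends on the spectrum only through the width of its support. This answers the question of \cite{CV07} about length, SNR and error probability in that range of lengths. The tradeoff for lengths proportional to $\log\snr$, and for large Doppler spreads, remains open.

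\appendices

\section{Proof of Lemma~\ref{lem:basic}}\label{app:basic}
(i) Write $\cP_{d+1}^m$ as the sum of $(z-\zeta)\cP_d^m$ and the constants. This change of basis has determinant $\pm1$. The Schur complement belonging to the constants is the form $v\mapsto\min\{\|G\|_U^2:G(\zeta)=v\}$, whose matrix is $B_{d+1}(\zeta)^{-1}$.

(ii) Taking $\zeta=0$ in (i) gives $\log D_{d+1}-\log D_d=-\log\det B_{d+1}(0)$, which decreases with $d$.

(iii) The minimizers above form an $m\times m$ polynomial matrix $G$ with $G(\zeta)=I$ and $\av{GUG^\dagger}=B_d(\zeta)^{-1}$. Let $p$ be the Poisson kernel at $\zeta$. By concavity of $\log\det$ and subharmonicity of $\log|\det G|$,
\[
\log\det\av{GUG^\dagger}\ge\av{p\log\det(GUG^\dagger/p)}\ge\sigma(\zeta)-m\av{p\log p}.
\]
Finally, $\av{p\log p}=-\log(1-|\zeta|^2)$.

\section{Proof of Lemma~\ref{lem:block}}\label{app:block}
Shift the arc to $[\ep,\ep+2\pi\lambda]$. Convolve the indicator of an interval with $\lceil L\rceil$ uniform distributions, each on $\lfloor\ep T/(4L)\rfloor$ consecutive integers. This gives a window $0\le\phi\le1$ supported on $\{1,\dots,T\}$ that equals $1$ outside at most $\ep T$ edge times. Since $T/L\to\infty$, each factor has Fourier transform $o(1)$ for $\ep\le|\omega|\le\pi$. Hence $|\hat\phi(\omega)|\le P^{-1}$ there.

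In each block, expand one fading entry as $\phi(t)h_t=\sum_{j<T}\gamma_jz_t^j$. Then
\[
h_t=\sum_{j<a}\gamma_jz_t^j+\sum_{a\le j<T}\gamma_jz_t^j+(1-\phi(t))h_t .
\]
The vector of all the $\gamma_j$, over all blocks, has covariance at most $\|K\|I$. So the first term has covariance at most $\|K\|\bigoplus A_a$. The third has covariance at most $\|K\|\bigoplus\Pi$. For $j\ge a$, the frequency $2\pi j/T$ is at distance at least $\ep$ from the arc. The values of $\gamma_j$ in successive blocks are then samples of a process with spectral density at most $P^{-2}s$. So the second term has covariance at most $T^3P^{-2}\|K\|I$. Therefore
\[
K+P^{-1}I\preceq K':=4\|K\|\bigoplus(A_a+\Pi+P^{-1}I).
\]
Counting ranks gives $\log\det(PK')\le(\lambda+O(\ep))nL$. Szeg\H{o}'s inequality gives $\log\det(I+PK)\ge n\av{\log(1+Ps)}\ge(\lambda-o(1))nL$.

For $0\prec V\preceq V'$ and any matrix $X$, the identity $\det(I+XVX^\dagger)=\det V\det(V^{-1}+X^\dagger X)$ shows that
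\[
\frac{\det(I+XV'X^\dagger)}{\det(I+XVX^\dagger)}\le\frac{\det V'}{\det V}.
\]
Apply this to $M$ copies of $K+P^{-1}I$ and of $K'$. Since $I+(K+P^{-1}I)\circ k_x$ lies between $\Sigma_x$ and $2\Sigma_x$, we get
\[
\log\det(I+K'\circ k_x)\le\log\det\Sigma_x+O(\ep)nL .
\]
With $\kappa=8\|K\|$ we have $\bigoplus(I+A_a\circ k_x)\preceq I+K'\circ k_x\preceq\Sigma_x'$. The determinants of the outer two matrices differ by a factor $P^{O(\ep)n}$, which proves the lemma.

\section{Proof of Lemma~\ref{lem:volume}}\label{app:volume}
We use the following theorem of Berndtsson \cite[Theorem 1.2]{B06}. If $\varphi(\tau,w)$ is plurisubharmonic on $\C\times\C^k$ and $\varphi(\tau,e^{\mathrm i\theta}w)=\varphi(\tau,w)$ for all real $\theta$, then $-\log\int e^{-\varphi(\tau,w)}\mathrm dw$ is subharmonic in $\tau$.

Let $G(z)$ be an $m\times m$ matrix of polynomials of degree at most $T/m$, with i.i.d. $\mathcal{CN}(0,1)$ coefficients. Then $e^{-mF_{T/m+1}(y)}=\E\exp(-\sum_t\|G(z_t)y_t\|^2)$. Put $g=\det G$ and $\delta=P^{-2m}$. Integrating over $y$, the integral in the lemma equals
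\begin{equation}\label{eq:dual}
\E\prod_t\frac{\pi^m}{\det(P^{-2}I+G(z_t)^\dagger G(z_t))}\le\pi^{mT}\E\prod_t\frac1{\delta+|g(z_t)|^2}=\pi^{mT}\int_{(0,\infty)^T}\Psi(\alpha)e^{-\delta\sum_t\alpha_t}\mathrm d\alpha,
\end{equation}
where $\Psi(\alpha)=\E\exp(-\sum_t\alpha_t|g(z_t)|^2)$.

Let $g_0,\dots,g_{T-1}$ be the coefficients of $g$ modulo $z^T-1$. By Cholesky factorization,
\[
\sum_t\alpha_t|g(z_t)|^2=\sum_{e<T}\Big|\sum_{e'\ge e}R_{ee'}g_{e'}\Big|^2,\qquad\prod_e|R_{ee}|^2=T^T\prod_t\alpha_t .
\]
Give the coefficient of $z^j$ in entry $(i,i')$ of $G$ the \emph{index} $mj+i'-i$. Every monomial in the coefficient of $z^e$ of $\det G$ is a product of $m$ variables whose indices sum to $me$. So the squares of its indices sum to at least $me^2$, with equality only if all indices equal $e$. For $0\le e<T$ there is exactly one such monomial: it takes $i'\equiv i+e\pmod m$ and $j=(e+i-i')/m$ in each row $i$. Call it $\mu_e$. The monomials $\mu_0,\dots,\mu_{T-1}$ involve disjoint sets of variables.

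Obtain $G_\tau$ from $G$ by multiplying each variable of index $k$ by $\tau^{k^2}$. Then
\[
Q_e(\tau,G)=\tau^{-me^2}\sum_{e'\ge e}R_{ee'}g_{e'}(G_\tau)
\]
is a polynomial in $(\tau,G)$, homogeneous in $G$, and $Q_e(0,G)=\pm R_{ee}\mu_e$. Apply Berndtsson's theorem to $\varphi=\|G\|^2+\sum_e|Q_e|^2$. For $|\tau|=1$, the matrices $G_\tau$ and $G$ have the same law, so the integral takes the same value as at $\tau=1$. The sub-mean-value inequality at $\tau=0$ gives
\[
\Psi(\alpha)\le\prod_e\E\exp(-|R_{ee}\mu_e|^2).
\]
Let $\eta=1/L$. Integrate out one factor of $\mu_e$ and use $1/(1+u)\le u^{\eta-1}$. For $w\sim\mathcal{CN}(0,1)$ we have $\E|w|^{2(\eta-1)}=\int_0^\infty u^{\eta-1}e^{-u}\mathrm du\le L$. Hence
\[
\Psi(\alpha)\le L^{(m-1)T}\prod_t\alpha_t^{\eta-1}.
\]
So (\ref{eq:dual}) is at most $(\pi^mL^m\delta^{-\eta})^T=T^{O(T)}$. The entropy bound follows because the relative entropy with respect to the normalized integrand is nonnegative.

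\section{Proof of Lemma~\ref{lem:list}}\label{app:list}
For $\xi\in\mathcal X$ define $S_\xi:\cP_b^M\to\C^T$ by $S_\xi G=(G(z_t)\xi_t)_t$. The pilot map $S_{\xi^0}$ evaluates the $m$th component of $G$ on a rotated set of $b$th roots of unity, so it is $\sqrt b$ times a unitary map. Also $\|S_\xi-S_{\xi^0}\|\le\sqrt T\max_t\|\xi_t-\xi^0_t\|$. Hence all singular values of $S_\xi$ lie between $\sqrt b/2$ and $2\sqrt b$.

We may assume that $v(y)>0$. Fix $\xi,H,w$ that witness $y\in\mathcal S_\xi$, and put
\[
g(d)=\log D_d(I+PHH^\dagger).
\]

\emph{Step 1: $v(y)\le T^{O(T)}e^{-Mg(b-a)}$.}
For $\xi'\in\mathcal X$, let $\Theta_{\xi'}$ be the $T\times M$ matrix of the linear map that sends $G\in\cP_b^M$ to the coefficient of $z^{b-1}$ in $S_{\xi'}^{-1}S_\xi G$.

Suppose that $y\in\mathcal S_{\xi'}$, with witnesses $H',w'$. For $G\in\cP^N_{b-a}$, the rows $GH$ and $GH'$ have degree at most $b-2$, and
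\[
S_\xi(GH)-S_{\xi'}(GH')=2P^{-1/2}\big(G(z_t)(w'_t-w_t)\big)_t .
\]
Apply $S_{\xi'}^{-1}$ and take the coefficient of $z^{b-1}$, which vanishes for $GH'$. We get $\|\mathcal H\Theta_{\xi'}\|\le T^CP^{-1/2}$, where $\mathcal H$ is the matrix of $G\mapsto GH$ on $\cP^N_{b-a}$. Thus each of the $M$ columns of $\Theta_{\xi'}$ lies in the ellipsoid $\{u:\|u\|^2+P\|\mathcal Hu\|^2\le T^C\}$. Its volume is at most $T^{O(T)}/\det(I+P\mathcal H^\dagger\mathcal H)=T^{O(T)}e^{-g(b-a)}$.

It remains to compare volumes in $\xi'$ and in $\Theta_{\xi'}$. Index the rows of $\Theta$ by a component $i$ and a degree $j$. At $\xi=\xi'=\xi^0$, the derivative of entry $((i,j),m)$ in the direction $\dot\xi$ of $\xi'$ is
\[
-\frac1b\sum_{t\equiv m\ (\mathrm{mod}\ M)}z_t^{\,j-b+1}\dot\xi_{t,i}.
\]
This is $b^{-1/2}$ times a unitary map of $\dot\xi$. The second derivatives of $\Theta$ in $(\xi,\xi')$ are bounded by $T^C$, with $C$ independent of $C_0\ge1$. For $C_0$ large, the derivative therefore stays within $b^{-1/2}/2$ of this map, in operator norm, throughout the convex set $\mathcal X$. So $\xi'\mapsto\Theta_{\xi'}$ is injective and shrinks volume by at most $T^{O(T)}$. Since $\mathcal X$ has volume $T^{-O(T)}$, Step 1 follows.

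\emph{Step 2: $NF_c(y)\le(1+\rho)Mg(b-a)+O(T\log T)$.}
For $G\in\cP_c^N$ we have $\sum_t|G(z_t)y_t|^2\le T^C(P\|GH\|^2+\|G\|^2)$. Hence $F_c(y)\le g(c)+O(T\log T)$. Note also that $g(d)=O(TL)$ for $d\le2T$.

If $c\ge b-a$, then concavity gives $g(c)\le c\,g(b-a)/(b-a)$, and
\[
\frac{Nc}{b-a}=M\Big(1+\frac{Ma}{T-Ma}\Big)+O(1/T).
\]

If $c<b-a$, put $\Lambda=\av{\log\det(I+PHH^\dagger)}$. On $\cP_c^N$, the form with weight $I+PHH^\dagger$ is computed exactly by averaging over any $c+a$ equally spaced points. Its matrix is thus a principal submatrix of the matrix of that discrete form on $\cP^N_{c+a}$. The latter dominates the identity, and its determinant is the product of $\det(I+PHH^\dagger)$ over the points. Averaging over rotations of the points gives $g(c)\le(c+a)\Lambda$. By Lemma~\ref{lem:basic}(iii),
\[
g(b-a)\ge g(c)+(b-a-c)\Lambda\ge\frac b{c+a}\,g(c),
\]
and $N(c+a)/b=M(1+Na/T)+O(1/T)$.

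In both cases Step 2 follows. The two steps together prove the lemma.

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}
If $N=1$, then $A_{a+c}\preceq3A_T$, so $F_{a+c}\le F_T+O(T)$. By concavity, $F_T-F_a\le(1-a/T)F_T\le(T-a)\log(1+TP)$. This proves the lemma for $N=1$.

For $N\ge2$ we replace the input by a smooth weight and then deform the weight. For an $m\times m$ weight $U$ with $\sigma=\log\det U$, define
\[
W(U)=\sup_d\,[\log D_d(U)-d\av\sigma].
\]
By Lemma~\ref{lem:basic}(iii), the bracket is nonnegative and increases with $d$. The quantity $W$ is the logarithm of the Szeg\H{o}--Widom constant \cite{W76}. For smooth real functions on the circle, put $Q(\phi,\sigma)=\sum_{j\ge1}j\,\mathrm{Re}(\hat\phi_j\overline{\hat\sigma_j})$ and $Q(\phi)=Q(\phi,\phi)$.

\begin{lemma}\label{lem:W}
Let $U$ be a smooth weight and $\phi$ a smooth real function.
\begin{enumerate}
\item[(i)] $W(e^\phi U)\le W(U)+2Q(\phi,\sigma)+mQ(\phi)$.
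\item[(ii)] If $U_j$ is a principal $j\times j$ block of $U$, then $Q(\log\det U_j)\le jW(U)$.
\item[(iii)] If $X$ is a continuous Hermitian matrix function with positive part $X^+$, and $0\le\tau\le1$, then $W(e^{\tau X^+})\le\tau W(e^X)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(i) For $\phi=\log|z-\zeta|^2$ with $|\zeta|<1$, we have $\av\phi=0$, $2Q(\phi,\sigma)=\av\sigma-\sigma(\zeta)$ and $Q(\phi)=-\log(1-|\zeta|^2)$. The claim then follows from Lemma~\ref{lem:basic}(i) and (iii). The functions $\phi$ for which it holds for all $U$ include the constants and are closed under addition. By the Fej\'er--Riesz theorem, they include the logarithms of all positive trigonometric polynomials. Approximate $e^\phi$ by such polynomials in $C^1$, and use the continuity of each $D_d$.

(ii) Let $U'$ be the pointwise Schur complement of $U_j$ in $U$. Minimizing pointwise gives less than minimizing over polynomials, so $D_d(U)\ge D_d(U_j)D_d(U')$. Hence $W(U)\ge W(U_j)$. Now apply (i) to $U_j$ with $\phi=-j^{-1}\log\det U_j$, and use $W\ge0$.

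(iii) Write $X=X^+-X^-$, so that $e^X=e^{X^+}-(I-e^{-X^-})$. Let $V_1\succeq I$ and $0\preceq V_2\prec I$ be the matrices of the two terms as forms on $\cP_d^m$. Then $\det(V_1-V_2)\ge\det V_1\det(I-V_2)$, that is, $D_d(e^X)\ge D_d(e^{X^+})D_d(e^{-X^-})$. Hence $W(e^{X^+})\le W(e^X)$. By the Cauchy--Binet formula in the eigenvectors of $X$, $\log D_d(e^{\tau X^+})$ is convex in $\tau$. It vanishes at $\tau=0$, which gives the claim.
\end{IEEEproof}

Put $R=T^{1/T}$. For a bounded function $\sigma$, summing the Poisson kernel over the nodes gives
\begin{equation}\label{eq:poisson}
\sum_t\sigma(z_t/R)=T\av\sigma+O(\|\sigma\|_\infty).
\end{equation}
The next construction is a regularized Bernstein--Szeg\H{o} approximation; see \cite{DPS08} for the classical version.

\begin{lemma}\label{lem:pot}
Let $\|x_t\|^2\le P$. There are numbers $q_t\ge0$ and a smooth weight $U$, with $I\preceq U\preceq e^{L'}I$ and $L'=L+O(\log T)$, such that
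\begin{gather}
|G(z_t/R)x_t|^2\le e^{q_t}\|G\|_U^2\quad\text{for all $t$ and all polynomial rows $G$},\label{eq:eval}\\
\sum_tq_t+a\av{\log\det U}+W(U)\le F_a(x)+O(T\log T).\label{eq:pot}
\end{gather}
\end{lemma}

\begin{IEEEproof}
Choose $\gamma_t\ge0$ to minimize $(1-1/T)\sum_t\gamma_t+F_{a+1}(x')$, where $x'_t=e^{-\gamma_t/2}x_t$. Comparing with $\gamma=0$ gives
\begin{equation}\label{eq:price}
\sum_t\gamma_t+F_{a+1}(x')\le F_a(x)+O(L).
\end{equation}
Let $\cU$ be the measure with atoms $x_t'x_t'^\dagger$ at $z_t$ and $I/T$ at $z_te^{\mathrm i\pi/T}$. Then $\log D_d(\cU)=F_d(x')$ for $d\le T$. Write $B=B_{a+1}$ for the kernel of $\cU$, and put $\Lambda=\log(D_{a+1}(\cU)/D_a(\cU))\ge0$. Optimality in $\gamma_t$ gives
\begin{equation}\label{eq:lev}
x_t'^\dagger B(z_t)x_t'\le1-1/T .
\end{equation}

\emph{The weight.} Let the rows of $\Phi$ be an orthonormal basis of the orthogonal complement of $\cP_a^M$ in $\cP_{a+1}^M$. The determinant of the leading coefficient of $\Phi$ has squared modulus $e^{-\Lambda}$. We have $B=B_a+\Phi^\dagger\Phi$. Multiplication by $z$ is an isometry, so also $B\succeq|z|^2B_a$. Therefore
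\begin{equation}\label{eq:CD}
(1-|z|^{-2})B(z)\preceq\Phi(z)^\dagger\Phi(z)\preceq B(z)\qquad\text{for }|z|>1 .
\end{equation}
In particular, $\Phi$ is invertible for $|z|>1$. On $|z|=R$ we have $(1+TP)^{-1}I\preceq B\preceq T^3I$. So
\[
U(z)=T^3[\Phi(Rz)^\dagger\Phi(Rz)]^{-1}
\]
satisfies the stated bounds. Put $\sigma=\log\det U$. Jensen's formula gives $\av\sigma=\Lambda+O(\log T)$.

For $d\ge a$, let $G$ be $z^{d-a}\Phi(Rz)$, multiplied on the left by a constant matrix so as to be monic. Then $\log D_{d+1}(U)-\log D_d(U)\le\log\det\av{GUG^\dagger}=\av\sigma$. Hence $a\av\sigma+W(U)=\log D_a(U)$. By (\ref{eq:CD}),
\begin{equation}\label{eq:norm}
\|G(R\,\cdot)\|_U^2\le T^C\|G\|_{\cU}^2\qquad\text{for }G\in\cP_{a+1}^M .
\end{equation}
Taking determinants on $\cP_a^M$ yields
\begin{equation}\label{eq:energy}
a\av\sigma+W(U)\le F_{a+1}(x')+O(T\log T).
\end{equation}

\emph{A lower bound on $\det B$ at the nodes.} Let $\zeta_t=z_te^{\mathrm i/T^2}$, and let $\cU_t$ be $\cU$ without its atom at $z_t$. By (\ref{eq:lev}), $D_{a+1}(\cU_t)\ge D_{a+1}(\cU)/T$. On the support of $\cU_t$ we have $|z-\zeta_t|\le(1+1/T)|z-z_t|$. Removing an atom increases the kernel, so Lemma~\ref{lem:basic}(i) gives
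\[
\det B(\zeta_t)\le\frac{D_a(|z-\zeta_t|^2\cU_t)}{D_{a+1}(\cU_t)}\le e^{2M}T\det B(z_t).
\]
The function $\phi\mapsto\log D_a(e^\phi\cU)$ is convex, by the Cauchy--Binet formula. On the support of $\cU$ we have $\prod_t|z-\zeta_t|=|z^T-e^{\mathrm i/T}|\ge1/(2T)$. Hence
\[
\frac1T\sum_t\log D_a(|z-\zeta_t|^2\cU)\ge\log D_a(\cU)-O(\log T).
\]
Using Lemma~\ref{lem:basic}(i) again, we conclude that
\begin{equation}\label{eq:nodes}
\sum_t\log\det B(z_t)\ge-T\Lambda-O(T\log T).
\end{equation}

\emph{The numbers $q_t$.} Let $Y_t$ be the limit, as $d\to\infty$, of the kernels $B_d(z_t/R)$ of $U$. By (\ref{eq:norm}), $Y_t\succeq T^{-C}B(z_t)$. Put $\nu_t=\det Y_t/\det(T^{-C}B(z_t))\ge1$. Then $Y_t\preceq\nu_tB(z_t)$. Together with (\ref{eq:lev}), this gives (\ref{eq:eval}) with $q_t=\gamma_t+\log\nu_t$. By Lemma~\ref{lem:basic}(iii), (\ref{eq:poisson}) and (\ref{eq:nodes}),
\[
\sum_t\log\nu_t\le-T\av\sigma+T\Lambda+O(T\log T)=O(T\log T).
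\]
Adding (\ref{eq:price}) and (\ref{eq:energy}) gives (\ref{eq:pot}).
\end{IEEEproof}

We now prove Lemma~\ref{lem:key} for $N\ge2$. Take $U$ and $q_t$ from Lemma~\ref{lem:pot}, and put $\sigma=\log\det U$. Let $u_1\ge\dots\ge u_M$ be the eigenvalues of $\log U$. Conjugate $U$ by a constant Haar-distributed unitary matrix, which does not change $W(U)$. Let $\sigma_j$ be the expected log-determinant of its leading $j\times j$ block. Interlacing bounds $\sigma_j$ above by $u_1+\dots+u_j$. Keeping only the top $j$ eigenvectors bounds it below by the same sum minus a constant.

So $u=\sigma_N-\sigma_{N-1}$ is a smooth function with $u=u_N+O(1)$. Also $0\le u\le L'$, since $u$ is the expected logarithm of a Schur complement. By Lemma~\ref{lem:W}(ii) and the convexity of $Q$, we have $Q(u)\le4NW(U)$ and $Q(\sigma)\le MW(U)$. Lemma~\ref{lem:W}(i) and the Cauchy--Schwarz inequality then give
\[
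W(e^{-u}U)\le(1+2\sqrt{MN})^2W(U)\le9MN\,W(U).
\]
Put
\[
\tau=\frac1{9MN},\qquad V=\exp\{\tau(\log U-uI)^+\},\qquad\theta=(1-\tau)L'+\tau u\ge0 .
\]
By Lemma~\ref{lem:W}(iii), $W(V)\le W(U)$. Comparing eigenvalues shows that $V\succeq I$ and $V\succeq e^{-\theta}U$, and that
\[
\log\det V\le\tau(N-1)(L'-u)+O(1),\qquad\sigma\ge Nu-O(1).
\]

In (\ref{eq:eval}), multiply $G$ by the outer function whose squared modulus on the circle is $e^{-\theta}$. This function is a uniform limit of polynomials on the closed disk, so
\[
|G(z_t/R)x_t|^2\le e^{q_t+\theta(z_t/R)}\|G\|_V^2 .
\]
In the determinant defining $F_{a+c}(x)$, divide the $t$th atom by $e^{q_t+\theta(z_t/R)}\ge1$. By the Cauchy--Binet formula, this divides the determinant by at most the product of these factors. The remaining form is at most $(T+1)\|G(R\,\cdot)\|_V^2$, and the substitution $G\mapsto G(R\,\cdot)$ has determinant $T^{O(T)}$. With (\ref{eq:poisson}) we obtain
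\[
F_{a+c}(x)\le\sum_tq_t+T\av\theta+(a+c)\av{\log\det V}+W(V)+O(T\log T).
\]
Subtracting (\ref{eq:pot}) gives
\[
F_{a+c}(x)-F_a(x)\le(T-Na)L'+\av{L'-u}\big[Na-\tau\big(T-(N-1)(a+c)\big)\big]+O(T\log T).
\]
Since $c=T/N+1$, the bracket is nonpositive when $9MN^3a+N(N-1)(a+1)\le T$. This follows from $10MN^3a\le T$, and the lemma is proved.

\end{document}
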